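\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\LC}{\mathrm{LC}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Infinite sums and boundaries of hyperbolic groups]{Infinite sums and local connectivity of boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected boundary of a hyperbolic group has no cut points and is locally connected, by theorems of Bestvina--Mess, Bowditch and Swarup. We show that both conclusions fail in every dimension $n\geq 2$: there is a hyperbolic group whose boundary is $n$-connected but is not locally $n$-connected, and ceases to be $n$-connected when one point is removed. The null-homotopies are built by regrouping infinite sums of spheres. The same method realizes the cokernel of any matrix over the group ring of a torsion-free hyperbolic group, acting on infinite sums over a larger hyperbolic group, as the $n$-th homotopy group of an $(n-1)$-connected boundary.
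\end{abstract}

\maketitle

\section{Introduction}

In a space that is not locally contractible, infinitely many homotopy classes can often be combined into one. In dimension one this gives transfinite products, and Brazas \cite{BrazReduction} identifies conditions under which their factors may be regrouped. In higher dimensions it gives infinite sums, which are commutative \cite{EK,BrazSequential}. These operations are where local and global homotopy part ways. For instance, the cone on a shrinking wedge of $n$-spheres is contractible, although it contains arbitrarily small spheres that have only large null-homotopies.

This paper asks whether the same can happen in the Gromov boundary $\partial G$ of a hyperbolic group. Such boundaries are a principal natural source of wild compacta. Their self-similarity suggests that local connectivity should follow from global connectivity.

We use the following terms. A space is $\LC^n$ \textit{at} $x$ if each neighborhood $U$ of $x$ contains a neighborhood $V$ such that all maps $S^j\to V$, $j\leq n$, are null-homotopic in $U$. It is $\LC^n$, or \textit{locally $n$-connected}, if this holds at every point. A point $p$ of an $n$-connected space is a \textit{$\pi_n$-puncture point} if some map of $S^n$ into the complement of $p$ is essential in that complement. There are two natural questions about a hyperbolic group with $n$-connected boundary.
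\begin{enumerate}
\item Is $\partial G$ free of $\pi_n$-puncture points?
\item Is $\partial G$ locally $n$-connected?
\end{enumerate}
For $n=0$, a positive answer to (1) is the cut point theorem of Bowditch and Swarup \cite{BowTree,Swarup}, and (2) then follows from the work of Bestvina and Mess \cite{BM}. For $n=1$, Barrett \cite{Barrett} proved that the boundary of a one-ended hyperbolic group is locally simply connected exactly when the complement of every point is simply connected. Tselekidis has answered (1) positively for $n=1$ and hyperbolic Coxeter groups; see \cite{Ts}. We know of no earlier counterexample to either question in any dimension. Our main result gives one for every $n\geq 2$.

\begin{theorem}\label{mainthm}
For every $n\geq 2$ there is a torsion-free hyperbolic group $G$ such that
\begin{enumerate}
\item $\partial G$ is $n$-connected and $\LC^{n-1}$,
\item $\partial G$ has a $\pi_n$-puncture point,
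\item $\partial G$ fails to be $\LC^n$ at a dense set of points.
\end{enumerate}
\end{theorem}

Here $n$-connectedness refers to the ordinary homotopy groups, so shape-theoretic vanishing would not suffice: we must construct actual null-homotopies in a space that is not $\LC^n$. We do so by computing $\pi_n$ for a large class of boundaries. Let $\bbz[[G]]$ be the group of all formal sums $\sum_{g\in G}c(g)g$ with integer coefficients and no restriction on the support. It is a right $\bbz G$-module.

\begin{theorem}\label{realizationthm}
Let $n\geq 2$, let $H$ be a torsion-free hyperbolic group, and let $A$ be a $b\times a$ matrix over $\bbz H$. Then $H$ is a retract of a torsion-free hyperbolic group $G$ whose boundary is $(n-1)$-connected and $\LC^{n-1}$, and satisfies
\[\pi_n(\partial G)\cong \coker\left(\bbz[[G]]^b\to\bbz[[G]]^a,\ c\mapsto cA\right).\]
\end{theorem}

To obtain Theorem \ref{mainthm}, we let $A$ be the coboundary operator of the Cayley tree of a free normal subgroup of $H$. On a tree every $1$-cochain is a coboundary, so $\pi_n(\partial G)=0$. However, the tree contains a line whose two ends converge to a single point $p$ of $\partial G$. This forces every null-homotopy of a certain sphere to pass through $p$.

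We do not settle the case $n=1$. The regrouping argument below uses the commutativity of infinite sums, which transfinite products of loops do not share.

Several ingredients come from earlier work. Our infinite sums are concatenations over cut-maps as in \cite{BrazReduction}. The computation of $\pi_n$ by degrees follows the pattern of the Eda--Kawamura theorem for shrinking wedges \cite{EK} and its extensions \cite{BrazSequential}; Melikhov \cite{Melikhov} proves a related representability theorem for Steenrod homotopy classes. The groups come from a variant of relative strict hyperbolization \cite{CD,DJW}, and their hyperbolicity is proved along the lines of Belegradek \cite{Belegradek}. Boundaries of hyperbolized complexes with compact manifold links were identified by \'Swi\k{a}tkowski \cite{Swiatkowski}; our links are non-compact. Pushing maps out to infinity in bounded steps goes back to \cite{BM}.

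Section \ref{complexsection} introduces compactified complexes and degrees. In Section \ref{sumsection} we compute the $n$-th homotopy group of such a compactification by regrouping infinite sums. Section \ref{groupsection} constructs groups for which the compactification can be replaced by the boundary itself. The two theorems are deduced in Section \ref{finalsection}.

\section{Complexes with a boundary at infinity}\label{complexsection}

In this section and the next, $n\geq 2$, $G$ is an infinite torsion-free hyperbolic group, and $E$ is the universal cover of a finite aspherical CW complex with fundamental group $G$. Let $\ov{E}=E\cup\partial G$ be its Gromov compactification.

\begin{theorem}[{\cite[Theorem 1.2]{BM}, \cite[Lemma 1.4]{Bestvina}}]\label{zsetthm}
The space $\ov{E}$ is a compact metrizable absolute retract. There is a homotopy $h_t:\ov{E}\to\ov{E}$ with $h_0$ the identity and $h_t(\ov{E})\subseteq E$ for $t>0$.
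\end{theorem}

Fix a metric on $\ov{E}$, with open balls $B(x,\eta)$. A set or a map is \textit{$\eta$-small} if it, or its image, lies in $B(x,\eta)$ for some $x\in\partial G$. The \textit{carrier} of a point or cell of $E$ is the smallest subcomplex containing it. A point of $\partial G$ is its own carrier. The carriers in $E$ fall into finitely many $G$-orbits of compact sets, so for each $\eta>0$ all but finitely many are $\eta$-small. Consequently:
\begin{equation}\label{nullity}
\begin{minipage}{0.85\textwidth}
for each $\eta>0$ there is $\eta'>0$ such that, for all $x\in\partial G$, the carrier of every point of $B(x,\eta')$ lies in $B(x,\eta)$.
\end{minipage}
\end{equation}

Let $T\subseteq E$ be a $G$-invariant subcomplex containing the $n$-skeleton $E^{(n)}$. Define closed subsets of $\ov{E}$ by
\[X=T\cup\partial G,\qquad X_j=X\cup E^{(j)}\quad (j\geq n).\]
Thus $X_n=X$.

\begin{lemma}\label{cellularlemma}
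Let $j\geq n$ and let $f:K\to\ov{E}$ be a map from a compact polyhedron of dimension at most $j$. Then there is a homotopy from $f$ to a map into $X_j$ that is stationary on $f^{-1}(X_j)$ and keeps each $f(z)$ within its carrier.
\end{lemma}

\begin{proof}
Proceed downward through the dimensions $i>j$. For each open $i$-cell of $E\setminus T$, perturb the map within that cell so that it misses a point, and push radially to the boundary of the cell. Do this in all $i$-cells at once. The homotopy is continuous over $E$ by local finiteness, and over $\partial G$ by \eqref{nullity}.
\end{proof}

\begin{corollary}\label{lccor}
The space $X_j$ is $(j-1)$-connected and $\LC^{j-1}$. In particular, $X$ is a simply connected $\LC^1$ Peano continuum.
\end{corollary}

\begin{proof}
Fill a sphere in the absolute retract $\ov{E}$ and apply Lemma \ref{cellularlemma}. Near a point of $\partial G$, a small sphere has a small filling, which stays small by \eqref{nullity}. Near any other point, $X_j$ is a CW complex.
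\end{proof}

Orient the cells equivariantly. Let $C_j$ be the group of all formal integer combinations of $j$-cells of $E\setminus T$, infinite ones included. Since $E$ is locally finite, the relative cellular boundary operator extends to $\dd:C_{n+2}\to C_{n+1}$. Write $I=[0,1]$.

\begin{definition}
For $j\in\{n+1,n+2\}$, the \textit{degree} of a map $u:(I^j,\partial I^j)\to(X_j,X_{j-1})$ is the element $\deg u\in C_j$ whose coefficient at a cell $e$ is the degree of the composite of $u$ with the collapse $X_j\to X_j/(X_j\setminus e)=S^j$. Degrees of maps $S^j\to X_j$ are defined in the same way. When $j=n+1$ we call $u$ a \textit{relative disc}, and write $\partial u:\partial I^{n+1}\to X$ for its restriction.
\end{definition}

If the coefficient of $e$ in $\deg u$ is nonzero, then $e\subseteq\im u$.

\begin{lemma}\label{boundarylemma}
For every map $w:(I^{n+2},\partial I^{n+2})\to(X_{n+2},X_{n+1})$, the degree of $w|_{\partial I^{n+2}}$ is $\dd(\deg w)$.
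\end{lemma}

\begin{proof}
Fix an $(n+1)$-cell $e$ of $E\setminus T$. Collapse to a point all of $X_{n+2}$ except $e$ and the finitely many open $(n+2)$-cells whose closures meet $e$. The quotient is a finite complex, where the equality of the coefficients of $e$ is the usual cellular boundary formula.
\end{proof}

\section{Infinite sums of relative discs}\label{sumsection}

Our goal in this section is to show that degrees determine $\pi_n(X)$.

\subsection{Concatenation along a path}

\begin{lemma}\label{sumlemma}
Let $u_1,u_2,\dots$ be a finite sequence of relative discs, or an infinite one whose diameters tend to $0$, such that each cell of $E$ meets only finitely many $\im u_i$. Let $Q\subseteq X$ be a Peano continuum meeting the image of every $\partial u_i$. Then there is a relative disc $u$ with image in $Q\cup\bigcup_i\im u_i$ and $\deg u=\sum_i\deg u_i$. If every $\partial u_i$ is constant, then $\partial u$ is null-homotopic in $X$.
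\end{lemma}

\begin{proof}
After precomposing with a degree one map of pairs, we may assume that $u_i$ has a constant value $x_i\in Q$ on all faces of $I^{n+1}$ other than $I^n\times\{1\}$. Take a path onto $Q$ and insert pauses of summable lengths. This gives a path $\beta:I\to Q$ and disjoint closed intervals $I_i$ with $\beta(I_i)=\{x_i\}$. Let $u$ be a rescaled copy of $u_i$ on $I_i\times I^n$, and put $u(t,s)=\beta(t)$ elsewhere. The map is continuous because the diameters tend to $0$. Degrees add, since $Q$ misses the cells of $E\setminus T$ and each such cell meets only finitely many summands. If all $\partial u_i$ are constant, then $\partial u$ factors through $\beta$.
\end{proof}

For a finite sequence, $\partial u$ represents the usual sum of the $\partial u_i$, formed along paths in $Q$.

\begin{lemma}\label{smallrealization}
Every element of $C_{n+1}$ is the degree of a relative disc. For each $\eta>0$ there is $\eta'>0$ such that, if $x\in\partial G$ and $c\in C_{n+1}$ is supported on cells meeting $B(x,\eta')$, then $c$ is the degree of a relative disc in $B(x,\eta)$.
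\end{lemma}

\begin{proof}
Apply Lemma \ref{sumlemma} to the appropriate multiples of the characteristic maps of the cells. For the first claim take $Q=X$. For the second, use \eqref{nullity} and the fact that uniformly small subsets of a Peano continuum lie in small Peano subcontinua.
\end{proof}

\subsection{Reduction of discs of degree zero}

A \textit{punctured cube} is $I^{n+1}$ with the interiors of finitely many disjoint standard balls, called \textit{holes}, removed from its interior.

\begin{definition}
A relative disc $u$ \textit{reduces in $U$ at scale $\eta$} if $\partial u$ extends to a map of a punctured cube into $U\cap X$ whose restriction to the boundary of each hole is the boundary of an $\eta$-small relative disc of degree zero.
\end{definition}

\begin{lemma}\label{reductionlemma}
Let $u$ be a relative disc of degree zero and let $\eta>0$.
\begin{enumerate}
\item The disc $u$ reduces in $X$ at scale $\eta$.
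\item For each $\epsilon>0$ there is $\delta>0$, independent of $u$ and $\eta$, such that if $x\in\partial G$ and $\im u\subseteq B(x,\delta)$, then $u$ reduces in $B(x,\epsilon)$ at scale $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $V=V'=X$. For (2), use Corollary \ref{lccor} and compactness to choose $\delta'>0$ such that, for each $x\in\partial G$, there are path-connected sets
\[X\cap B(x,2\delta')\subseteq V\subseteq V'\subseteq X\cap B(x,\epsilon)\]
with every loop in $V$ null-homotopic in $V'$. Then use \eqref{nullity} to choose $\delta$ so that carriers of points of $B(x,\delta)$ lie in $B(x,\delta')$.

In both cases, a map $f:S^n\to V$ determines a class $[f]\in\pi_n(V')$ that does not depend on the path in $V$ joining it to the basepoint. A map of a punctured cube into $V$ expresses the class of the outer sphere as the sum of the classes of the inner spheres. Conversely, any such equation in $\pi_n(V')$ is realized by a map of a punctured cube into $V'$. So it suffices to write $[\partial u]$ as a finite sum of classes $[\partial u_i']$, where the $u_i'$ are $\eta$-small and have degree zero.

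\textit{Step 1: subdivision.} Let $\theta>0$ be much smaller than $\eta$. Call an $(n+1)$-cell of $E\setminus T$ \textit{large} if its carrier is not $\theta$-small. There are finitely many large cells. Make $u$ transverse to an interior point of each large cell, and expand a small disc about that point over the cell. This homotopy fixes $\partial u$ and keeps points within their carriers. Afterwards, $u$ is the characteristic map of a large cell, up to orientation, on each of finitely many disjoint balls. On the remaining punctured cube $N$, it misses the large cells.

Triangulate $N$ so that the image of each simplex has diameter less than $\theta$. Apply Lemma \ref{cellularlemma}, with $j=n$, to the $n$-skeleton of $N$. Each $(n+1)$-simplex, together with the track of its boundary, now defines a relative disc that misses the large cells. This disc either lies in $X$ or is $4\theta$-small. Let $u_1,\dots,u_r$ be those that do not lie in $X$.

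We have thus mapped a punctured cube into $V$. Its outer sphere is $\partial u$, and its inner spheres are the $\partial u_i$ and signed attaching maps of large cells. As $\deg u=0$, the signs belonging to each large cell sum to zero. Hence
\[[\partial u]=\sum_i[\partial u_i],\qquad \sum_i\deg u_i=0.\]

\textit{Step 2: regrouping.} For each cell $e$ in the support of some $\deg u_i$, let $i(e)$ be the least such $i$. For $i\neq j$, let $c_{ij}\in C_{n+1}$ be the part of $\deg u_i$ supported on the cells with $i(e)=j$. If $c_{ij}\neq 0$, its support lies in both $\im u_i$ and $\im u_j$. By Lemma \ref{smallrealization}, we then have $c_{ij}=\deg w_{ij}$ for a relative disc $w_{ij}$ lying in a ball about $\im u_i$ whose radius tends to $0$ with $\theta$. Omit the terms with $c_{ij}=0$ and form the finite sums
\[u_i'=u_i-\sum_jw_{ij}+\sum_lw_{li}\]
along small Peano continua in $X$. For small enough $\theta$, each $u_i'$ is $\eta$-small, and all the boundary spheres and connecting paths lie in $V$.

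The coefficient of $e$ in $\deg u_i'$ is zero if $i\neq i(e)$. If $i=i(e)$, it is the coefficient of $e$ in $\sum_l\deg u_l$, which is again zero. Finally, each $[\partial w_{ij}]$ occurs once with each sign, so $\sum_i[\partial u_i']=\sum_i[\partial u_i]=[\partial u]$.
\end{proof}

\begin{lemma}\label{zerolemma}
If a relative disc $u$ has degree zero, then $\partial u$ is null-homotopic in $X$.
\end{lemma}

\begin{proof}
Let $\delta_k\leq 2^{-k}$ be given by Lemma \ref{reductionlemma}(2) for $\epsilon=2^{-k}$. Reduce $u$ in $X$ at scale $\delta_1$, and call the resulting holes the holes of stage $1$. The boundary of a hole of stage $k$ bounds a $\delta_k$-small relative disc of degree zero. Reduce this disc in a ball of radius $2^{-k}$ at scale $\delta_{k+1}$, and insert the resulting punctured cube in the hole. This creates the holes of stage $k+1$, which we may take to have diameter less than $2^{-k}$.

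We obtain a continuous map into $X$, defined everywhere on $I^{n+1}$ except at the intersection points of infinite nested sequences of holes. Its values in a hole of stage $k$ lie within $\sum_{l\geq k}2^{1-l}$ of the image of the boundary of that hole. Since $X$ is complete, the map extends continuously to the remaining points.
\end{proof}

\subsection{The $n$-th homotopy group and its punctured version}

\begin{theorem}\label{hurewiczthm}
The rule $[\partial u]\mapsto\deg u$ defines an isomorphism $\pi_n(X)\cong C_{n+1}/\dd C_{n+2}$.
\end{theorem}

\begin{proof}
Since $X$ is simply connected, we may ignore basepoints. Every map $S^n\to X$ is the boundary of a relative disc, because $X_{n+1}$ is $n$-connected. If $\partial u$ is null-homotopic in $X$, capping it off gives an $(n+1)$-sphere in $X_{n+1}$ of the same degree as $u$. This sphere bounds a ball in $X_{n+2}$ by Corollary \ref{lccor}, so $\deg u\in\dd C_{n+2}$ by Lemma \ref{boundarylemma}. The rule therefore gives a well-defined homomorphism. It is onto by Lemma \ref{smallrealization}.

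Suppose that $\deg u=\dd c$. The attaching map of an $(n+2)$-cell $v$ of $E\setminus T$ is a sphere of degree $\dd v$. After a homotopy in the carrier of $v$, it is based at a vertex, so it may be regarded as a relative disc with constant boundary. Apply Lemma \ref{sumlemma}, with $Q=X$, to the multiples of these discs by $-c(v)$. We get a relative disc $w$ with $\deg w=-\dd c$ and $\partial w$ null-homotopic. By Lemma \ref{zerolemma}, the boundary of $u+w$ is null-homotopic. Hence so is $\partial u$.
\end{proof}

\begin{lemma}\label{puncturelemma}
Let $p\in\partial G$ and let $e$ be an $(n+1)$-cell of $E\setminus T$. If the attaching map of $e$ is null-homotopic in $X\setminus\{p\}$, then $e=\dd c$ for some $c\in C_{n+2}$ that vanishes on all cells meeting some neighborhood of $p$.
\end{lemma}

\begin{proof}
The cell and the null-homotopy form a sphere of degree $e$ in $X_{n+1}\setminus\{p\}$. The homotopy $h_t$ of Theorem \ref{zsetthm} moves it into the contractible space $E$ without meeting $p$. So the sphere bounds a ball in $\ov{E}\setminus\{p\}$. By Lemma \ref{cellularlemma}, it bounds a ball $w$ in $X_{n+2}\setminus\{p\}$. Let $c=\deg w$. Then $\dd c=e$ by Lemma \ref{boundarylemma}, and the support of $c$ lies in the compact set $\im w$, which misses $p$.
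\end{proof}

\section{Hyperbolic groups with prescribed relative cells}\label{groupsection}

Fix $n$, $H$ and $A$ as in Theorem \ref{realizationthm}, and put $m=n+3$. We construct $G$, $E$ and $T$ so that $\dd$ is multiplication by $A$, and so that maps into $X$ can be pushed into $\partial G$.

\subsection{The construction}

Start with a finite $K(H,1)$ complex $B$ and wedge on $a$ copies of $S^n$. The result has $\pi_n=(\bbz H)^a$. Attach $b$ cells of dimension $n+1$ according to the rows of $A$, and call the resulting complex $Z$.

Next, cap off the $a$ spheres with new $(n+1)$-cells. The attaching map of each of the $b$ old cells is now null-homotopic in the union of $B$ and the capped spheres, by a disc whose degrees on the lifted caps form the corresponding row of $A$. The old cell and this disc form an $(n+1)$-sphere, along which we attach an $(n+2)$-cell. The resulting complex $Z^+\supseteq Z$ is homotopy equivalent to $B$. With suitable orientations, the relative cellular chain complex of the universal cover of $(Z^+,Z)$ is
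\begin{equation}\label{relativecomplex}
(\bbz H)^b\xrightarrow{\ \cdot A\ }(\bbz H)^a,\qquad\text{in degrees $n+2$ and $n+1$.}
\end{equation}

Replace $Z$ by a homotopy equivalent finite simplicial complex, and carry along the cells of $Z^+\setminus Z$. After barycentric subdivision, $Z$ is a flag complex with a vertex coloring $\chi$ by $\{1,\dots,k\}$ that is injective on every simplex. We count the empty set as a simplex.

\begin{theorem}[{\cite[Theorem 6.1]{CD}}]
For each $N\geq 1$ there is a closed hyperbolic $N$-manifold $M$ containing $N$ closed, embedded, totally geodesic hypersurfaces that meet orthogonally and have exactly one common point $y$.
\end{theorem}

Take $N=mk$ and divide the hypersurfaces into $k$ families of size $m$. Let $F_j$ be the intersection of the $j$-th family. For a simplex $\sigma$ of $Z$, put
\[M_\sigma=\bigcap_{j\notin\chi(\sigma)}F_j.\]
This is a closed totally geodesic submanifold of dimension $m|\sigma|$, where $|\sigma|$ is the number of vertices, and $M_\emptyset=\{y\}$.

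Take a separate copy $\{\sigma\}\times M_\sigma$ for each simplex, and identify $(\tau,x)$ with $(\sigma,x)$ whenever $\tau\subseteq\sigma$ and $x\in M_\tau$. Let $P$ be the component of the resulting space that contains $y$. A geodesic triangulation of $M$ in which the hypersurfaces are subcomplexes makes $P$ a finite piecewise hyperbolic complex. The map $P\to M$, $(\sigma,x)\mapsto x$, is $1$-Lipschitz. The \textit{support} of a point of $P$ is the least simplex $\sigma$ whose copy of $M_\sigma$ contains it. Only $y$ has empty support.

For a simplicial complex $L$, let $J(L)$ be the complex obtained by replacing each vertex $s$ by a sphere $S^{m-1}_s$, and each simplex by the join of the spheres of its vertices. Triangulate the spheres as boundaries of cross-polytopes and give $J(L)$ the all-right spherical metric. If $L$ is flag, so is $J(L)$. By orthogonality, the space of directions of $P$ at a point with support $\sigma$ is
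\begin{equation}\label{linkformula}
S^{m|\sigma|-1}\ast J(\lk\sigma).
\end{equation}
In particular, at $y$ it is $J=J(Z)$.

Choosing a point in each $S^{m-1}_s$ embeds $Z$ in $J$. Replacing each sphere by a disc $D^m_s$ gives a complex $J'\supseteq J$ that deformation retracts onto $Z$. It is obtained from $J$ by attaching cells of dimension at least $m$. Hence $\pi_1(J)=H$.

Choose $\epsilon>0$ so that the closed $2\epsilon$-ball about $y$ in $P$ is a hyperbolic cone on $J$. Let $R$ be the complement of the open $\epsilon$-ball, and identify its frontier with $J$. Define
\[G=\pi_1(R),\qquad T=\text{the universal cover of }R.\]

\begin{lemma}\label{retractlemma}
The inclusion $J\subseteq R$ makes $H$ a retract of $G$.
\end{lemma}

\begin{proof}
Send $(\sigma,x)\in R$ to the point of $\sigma$ whose barycentric coordinate at the vertex $s$ is proportional to the distance from $x$ to $F_{\chi(s)}$. These distances are not all zero, since $x\neq y$, and the rule respects the identifications. We obtain a map $R\to Z$. Its restriction to $Z\subseteq J$ preserves every simplex, so is homotopic to the identity.
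\end{proof}

\subsection{Hyperbolicity}

By Lemma \ref{retractlemma}, the preimage of $J$ in $T$ is a disjoint union of copies of the universal cover $\widetilde{J}$. Attach a hyperbolic cone of radius $\epsilon$ to each copy. Call the resulting space $Y$, and let $W$ be the set of cone points. Then $Y\setminus W$ is the universal cover of $P\setminus\{y\}$.

The space $Y$ is a simply connected piecewise hyperbolic complex with finitely many isometry types of cells. Its spaces of directions are the complexes \eqref{linkformula} with $\sigma\neq\emptyset$, and $\widetilde{J}$. All of these are all-right flag complexes. Gromov's criterion and the Cartan--Hadamard theorem show that $Y$ is $\mathrm{CAT}(-1)$ \cite[II.5.18, II.5.2, II.4.1]{BH}.

\begin{lemma}
The group $G$ is hyperbolic.
\end{lemma}

\begin{proof}
The $1$-skeleton of $Y$ is quasi-isometric to $Y$, so it is a hyperbolic graph. The group $G$ acts on it with finitely many orbits of edges and trivial edge stabilizers. The stabilizers of cone points are the conjugates of $H$. All other vertices have trivial stabilizer and finite valence.

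We check that the graph is \textit{fine}: each edge lies in only finitely many embedded circuits of a given length $\ell$. Edges not incident to a cone point $v$ stay a definite distance from $v$. Outside a fixed ball about $v$, the map to the space of directions at $v$ increases lengths of paths by at most a fixed factor, by the $\mathrm{CAT}(-1)$ inequality. So if a circuit of length $\ell$ passes through $v$, the directions of its two edges at $v$ are at a distance in $\widetilde{J}$ bounded in terms of $\ell$. Since $\widetilde{J}$ is proper, each edge of the circuit leaves only finitely many possibilities for the next.

Thus $G$ is hyperbolic relative to $H$ \cite[Definition 2]{BowRel}. A group that is hyperbolic relative to a hyperbolic subgroup is hyperbolic \cite[Corollary 2.41]{Osin}.
\end{proof}

Being a retract, $H$ is undistorted in $G$. It is therefore quasiconvex, and $\partial H\subseteq\partial G$.

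Let $E$ be the universal cover of the finite complex $R\cup_JJ'\cup_ZZ^+$. Since $J'\cup_ZZ^+\simeq B$, the space $E$ is obtained from $T$ by attaching a contractible complex along each copy of $\widetilde{J}$. Hence $E\simeq Y$ is contractible, and $G$ is torsion-free. The cells of $J'\setminus J$ have dimension at least $n+3$. Together with \eqref{relativecomplex}, this gives the following.

\begin{proposition}\label{cellsprop}
The pair $(E,T)$ satisfies the assumptions of Section \ref{complexsection}, and $\dd:C_{n+2}\to C_{n+1}$ is the map $\bbz[[G]]^b\to\bbz[[G]]^a$, $c\mapsto cA$.\qed
\end{proposition}

\subsection{Pushing maps to infinity}

Let $o\in W$ be the cone point fixed by $H$, and let $\rho:Y\to[0,\infty)$ be the distance from $o$. Suppose $q\in Y\setminus W$ lies over a point $(\sigma,x)$ with support $\sigma$. Let $S_q$ be the unit sphere of $T_xM_\sigma$, regarded as a subset of the unit tangent bundle $UM$. It has dimension at least $m-1$.

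For all but finitely many $\xi\in S_q$, the geodesic $\exp_x(t\xi)$, $0\leq t\leq 1$, misses $y$. In that case it lifts from $\{\sigma\}\times M_\sigma$ to a path $\gamma_{q,\xi}$ in $Y\setminus W$ starting at $q$. Since $P\to M$ is $1$-Lipschitz, this path is a local geodesic, and hence a geodesic of $Y$.

The path $\gamma_{q,\xi}$ depends continuously on $(q,\xi)$. To see this, suppose $(q_i,\xi_i)\to(q,\xi)$. Along a subsequence, the $q_i$ have a common support $\sigma'$, which contains the support of $q$. The projected geodesics then converge in $\{\sigma'\}\times M_{\sigma'}$, and so their lifts converge. The same argument applies to short initial segments for arbitrary $\xi\in S_q$.

For $\xi\in S_q$, let $\kappa(q,\xi)$ be the cosine of the angle at $q$ between $\xi$ and the geodesic $[q,o]$. By the join structure \eqref{linkformula}, there is a vector $\zeta_q\in T_xM_\sigma$ with
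\[\kappa(q,\xi)=\langle\xi,\zeta_q\rangle\qquad\text{for all }\xi\in S_q.\]
Angles are upper semicontinuous \cite[II.3.3]{BH}, and $\kappa(q,-\xi)=-\kappa(q,\xi)$. It follows that $\kappa$ is continuous on
\[\Sigma=\{(q,\xi)\mid\xi\in S_q\}\subseteq(Y\setminus W)\times UM.\]

Call $\xi\in S_q$ \textit{good} if $\gamma_{q,\xi}$ is defined and $\kappa(q,\xi)<1/4$. Put $\lambda=\log(\cosh 1-\frac14\sinh 1)>0$. For good $\xi$, the $\mathrm{CAT}(-1)$ law of cosines gives
\[\cosh\rho(\gamma_{q,\xi}(1))\geq\cosh 1\,\cosh\rho(q)-\tfrac14\sinh 1\,\sinh\rho(q)\geq e^\lambda\cosh\rho(q).\]
Therefore
\begin{equation}\label{gain}
\rho(\gamma_{q,\xi}(1))\geq\rho(q)+\lambda.
\end{equation}

To choose good directions continuously, we use Michael's selection theorem \cite[Theorem 1.2]{Michael}. It states the following. Let $\Phi$ be a lower semicontinuous map from a paracompact space of dimension at most $n+1$ to the non-empty closed subsets of a complete metric space. If its values are $n$-connected and form an equi-$\LC^n$ family, then $\Phi$ has a continuous selection. Here equi-$\LC^n$ means that, at each point, the neighborhood $V$ in the definition of $\LC^n$ can be chosen to work for all the values at once.

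\begin{lemma}\label{selectionlemma}
Let $O$ be a metrizable space of dimension at most $n+1$ and let $g:O\to Y\setminus W$ be continuous. Then there is a continuous map $\xi:O\to UM$ such that $\xi(z)$ is a good vector in $S_{g(z)}$ for every $z$.
\end{lemma}

\begin{proof}
The good pairs form an open subset of $\Sigma$. Write it as $\Sigma\cap\mathcal{U}$, with $\mathcal{U}$ open in $(Y\setminus W)\times UM$. The space $\mathcal{U}$ is locally compact and metrizable, hence completely metrizable. The sets
\[\Phi(z)=(\{g(z)\}\times S_{g(z)})\cap\mathcal{U}\]
are closed in $\mathcal{U}$.

Each $\Phi(z)$ is a sphere or an open cap, of dimension at least $m-1=n+2$, with finitely many points removed. It is therefore $n$-connected. Near any point of $\mathcal{U}$, the sets $\Phi(z)$ are great spheres in fibers of $UM$. They meet small round balls in those fibers in convex sets, so they form an equi-$\LC^n$ family.

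Finally, if $q'$ is close to $q$, then the support of $q'$ contains that of $q$. Every vector of $S_q$ is then close to a vector of $S_{q'}$. Hence $\Phi$ is lower semicontinuous, and Michael's theorem applies.
\end{proof}

With its path metric, $T$ is a proper geodesic space on which $G$ acts properly and cocompactly. It is therefore hyperbolic, and $X=T\cup\partial G$ is its Gromov compactification.

\begin{proposition}\label{pushprop}
Let $f:K\to X$ be a map from a compact polyhedron of dimension at most $n+1$. Then there is a homotopy in $X$ from $f$ to a map into $\partial G$, stationary on $f^{-1}(\partial G)$, with the following properties.
\begin{enumerate}
\item If $f(z)\in T$, then the track of $z$ misses $\partial H$.
\item For each $\eta>0$ there is $\eta'>0$, independent of $K$ and $f$, such that the track of $z$ has diameter less than $\eta$ whenever $f(z)$ is within $\eta'$ of $\partial G$.
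\end{enumerate}
\end{proposition}

\begin{proof}
Put $O=f^{-1}(T)$ and $g_0=f|_O$. Given $g_j:O\to Y\setminus W$, choose $\xi_j$ by Lemma \ref{selectionlemma} and set
\[g_{j+t}(z)=\gamma_{g_j(z),\xi_j(z)}(t),\qquad 0\leq t\leq 1.\]
Let $r:Y\setminus W\to T$ be the retraction that is radial in the cones, and put $\tau_z(t)=r(g_t(z))$ for $t\geq 0$.

A geodesic of length one meets a bounded number of the attached cones, since these are at least $2\epsilon$ apart. Within each cone, $r$ sends $\gamma_{q,\xi}$ to an arc of a great circle of angle less than $\pi$. Hence $\tau_z|_{[j,j+1]}$ has uniformly bounded length in $T$.

On the other hand, $\rho$ is $1$-Lipschitz on $T$, and $r$ changes $\rho$ by at most $\epsilon$. By \eqref{gain},
\[\rho(\tau_z(j'))-\rho(\tau_z(j))\geq\lambda(j'-j)-2\epsilon\qquad\text{for integers }j'\geq j.\]
So the $\tau_z$ are quasigeodesic rays in $T$ with uniform constants. Fix $x_0$ in the copy $\widetilde{J}_o$ of $\widetilde{J}$ that surrounds $o$, on which $\rho=\epsilon$. Then, for a uniform constant $L$,
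\begin{equation}\label{escape}
d_T(x_0,\tau_z(t))\geq\max\{t/L-L,\ d_T(x_0,f(z))-Lt-L\}.
\end{equation}

By the Morse lemma, a quasigeodesic with these constants that avoids a sufficiently large ball about $x_0$ has arbitrarily small diameter in $X$. The first term in \eqref{escape} therefore shows that $\tau_z(t)$ converges, uniformly in $z$, to a point of $\partial G$ as $t\to\infty$. The two terms together show that the whole ray $\tau_z$ avoids a large ball when $f(z)$ is close to $\partial G$. This proves (2). It also shows that the homotopy, parametrized by $[0,\infty]$, extends continuously to $K$ if we keep it stationary on $K\setminus O$.

Since $\rho(\tau_z(t))\to\infty$, the distance from $\tau_z(t)$ to $\widetilde{J}_o$ tends to infinity. But $\widetilde{J}_o$ is quasiconvex with limit set $\partial H$, so a quasigeodesic ray ending in $\partial H$ stays within bounded distance of it. This proves (1).
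\end{proof}

\section{A Proof of Theorem \ref{mainthm}}\label{finalsection}

We first combine the results of Sections \ref{sumsection} and \ref{groupsection}.

\begin{proof}[Proof of Theorem \ref{realizationthm}]
Let $G$, $E$ and $T$ be as in Section \ref{groupsection}. Applying Proposition \ref{pushprop} to spheres and discs shows that the inclusion $\partial G\to X$ induces isomorphisms on $\pi_j$ for all $j\leq n$. By Corollary \ref{lccor}, $\partial G$ is $(n-1)$-connected. The formula for $\pi_n(\partial G)$ follows from Theorem \ref{hurewiczthm} and Proposition \ref{cellsprop}.

A small sphere in $\partial G$ of dimension at most $n-1$ bounds a small disc in $X$, by Corollary \ref{lccor}. Proposition \ref{pushprop}(2) moves this disc to a small disc in $\partial G$ with the same boundary. Hence $\partial G$ is $\LC^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
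Let $H=F\rtimes\bbz$ be a hyperbolic group in which $F$ is free with basis $x_1,\dots,x_a$ and $a\geq 3$. The mapping torus of any atoroidal automorphism of $F$ is such a group \cite{BF,Brinkmann}. Let
\[A=(x_1^{-1}-1,\ \dots,\ x_a^{-1}-1),\]
and construct $G$, $E$ and $T$ as in Section \ref{groupsection}.

Let $\Gamma$ be the graph with vertex set $G$ and an edge $(g,i)$ from $g$ to $gx_i$ for each $g$ and $i$. The $(n+2)$-cells of $E\setminus T$ correspond to the vertices of $\Gamma$, and the $(n+1)$-cells to its edges. For $c\in\bbz[[G]]$, the coefficient of $\dd c=cA$ at the edge $(g,i)$ is $c(gx_i)-c(g)$. Thus $\dd$ is the coboundary operator of $\Gamma$.

Every component of $\Gamma$ is a copy of the Cayley tree of $F$. On a tree, any function on the edges is a coboundary: fix the value at one vertex and sum along paths. So $\dd$ is onto, and $\pi_n(\partial G)=0$. With Theorem \ref{realizationthm}, this proves (1).

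By Mitra's theorem on hyperbolic normal subgroups of hyperbolic groups \cite{Mitra}, the inclusion $F\to H$ extends continuously to a map $\partial F\to\partial H$. This map is onto, because an infinite normal subgroup has full limit set. It is not injective, because $\partial F$ is a Cantor set, while $H$ is one-ended and so $\partial H$ is connected. Hence the Cayley tree of $F$ contains a bi-infinite geodesic, with consecutive vertices $(g_j)_{j\in\bbz}$, such that $g_j$ converges to the same point $p\in\partial H\subseteq\partial G$ as $j\to+\infty$ and as $j\to-\infty$.

Let $e$ be the $(n+1)$-cell corresponding to the edge between $g_0$ and $g_1$, and let $\alpha:S^n\to T$ be its attaching map. Suppose that $\alpha$ is null-homotopic in $X\setminus\{p\}$. Lemma \ref{puncturelemma} gives $c$ with $\dd c=e$ and $c(g_j)=0$ for all large $|j|$. The equation $\dd c=e$ says that $c(g_{j+1})=c(g_j)$ for $j\neq 0$, and that $c(g_1)-c(g_0)=\pm1$. The first condition forces $c(g_0)=c(g_1)=0$, which contradicts the second.

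So $\alpha$ is essential in $X\setminus\{p\}$. By Proposition \ref{pushprop}(1), it is homotopic in $X\setminus\{p\}$ to a map $f:S^n\to\partial G\setminus\{p\}$. This map is essential in $\partial G\setminus\{p\}$, which proves (2).

Every point of the boundary of a hyperbolic group is a conical limit point \cite{BowConv}. That is, there are elements $s_j\in G$ and distinct points $p',p''\in\partial G$ such that $s_jp\to p'$, while $s_j\to p''$ uniformly on compact subsets of $\partial G\setminus\{p\}$. Let $U$ be a neighborhood of $p''$ whose closure misses $p'$. If $\partial G$ were $\LC^n$ at $p''$, then for large $j$ the map $s_j\circ f$ would be null-homotopic in $U$, with $s_jp\notin U$. Applying $s_j^{-1}$ would give a null-homotopy of $f$ missing $p$, contrary to the choice of $f$. Thus $\partial G$ is not $\LC^n$ at any point of the orbit of $p''$. This orbit is dense because $G$ is non-elementary, and (3) follows.
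\end{proof}

\end{document}
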